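# THREE-MAGNON CORRECTION TO THE GOLDSTONE BOUND IN THE HEISENBERG ANTIFERROMAGNET

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We improve Stringari's Goldstone-type upper bound on the excitation energies of the Heisenberg antiferromagnet in dimension $d\ge2$. That bound agrees with spin wave theory only to first order in $1/S$. We prove that at every wave vector it can be multiplied by $1-\Lambda(q)/S^2+o(S^{-2})$, where $\Lambda(q)>0$ is an explicit three-magnon integral. This is the correction required by second order spin wave theory. The proof works in infinite volume and does not assume the validity of the $1/S$ expansion. For arbitrary spin we also show that the lower edge of the spectrum lies everywhere below the cone defined by the hydrodynamic velocity $\sqrt{\rho_s/\chi_\perp}$.*

## 1. INTRODUCTION

The magnon dispersion of the Heisenberg antiferromagnet has been calculated in spin wave theory to first [1], second [2] and third [3] order in $1/S$. These expansions are formal, and much less has been proven about the energy $\omega(q)$ of the lowest excitation with wave vector $q$.

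Following an idea of Wagner [4], Stringari [5] combined sum rules with the Bogoliubov inequality and found
$$\omega(q)\le\omega_G(q)=\frac{2z(f_z+f_y)}{m}\sqrt{1-\gamma_q^2}.\tag{1}$$
Here $z=2d$, $\gamma_q=d^{-1}\sum_\mu\cos q_\mu$, $m$ is the staggered magnetization, and $f_z,f_y$ are nearest neighbor correlations. Momoi [6] derived a weaker bound and established its large $S$ limit at leading order. Koma [7] proved linear bounds on the mean energy of long wavelength wave packets in infinite volume. To our knowledge (1) is still the best bound of its kind over the Brillouin zone. As pointed out in ref. [5], multi-magnon states spoil it at order $1/S^2$, and it is too large by roughly 30% for the $S=\frac12$ square lattice.

Our purpose is to remove this error. The main result is
$$\omega(q)\le\omega_G(q)\Big[1-\frac{\Lambda(q)}{S^2}+o(S^{-2})\Big]\qquad(S\to\infty),\tag{2}$$
where $\omega_G$ contains the exact ground state averages and $\Lambda(q)$ is given in eq. (24). The function $\Lambda$ is bounded away from zero. We also prove, for every $S$,
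$$\omega(q)\le\sqrt{\rho_s/\chi_\perp}\;\min(|q|,|q-g|),\qquad g=(\pi,\dots,\pi),\tag{3}$$
where $\rho_s$ is the spin stiffness and $\chi_\perp$ the transverse susceptibility.

Sect. 2 derives an exact inequality containing an arbitrary local operator. Sect. 3 determines the ground state at large $S$ with the accuracy needed to evaluate it. Eq. (2) is proven in sect. 4 and eq. (3) in sect. 5.

## 2. SUM RULES FOR DRESSED SPIN OPERATORS

We consider the nearest neighbor model on $\mathbb Z^d$, $d\ge2$, with $J=1$. Put $X_j=s_j^x$, $Y_j=e^{ig\cdot j}s^y_j$ and $Z_j=e^{ig\cdot j}s^z_j$. These operators obey the spin commutation rules, and
$$H=\sum_{\langle ij\rangle}(X_iX_j-Y_iY_j-Z_iZ_j).\tag{4}$$
The translations $\tau_j$ act on $X,Y,Z$ by shifting the site. Integrals over the Brillouin zone are normalized to one.

On an even cubic torus the ground state of $H-h\sum Z_j$ is unique for $h>0$ [7]. We denote by $\langle\cdot\rangle$ any limit of these states, taking first infinite volume and then $h\downarrow0$. The limit inherits the lattice symmetries. It is real in a basis where $Y,Z$ are real and $X$ is imaginary, and it is invariant under rotations of the original spins about the $z$ axis. Therefore
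$$\langle X_iY_j+Y_jX_i\rangle=0,\qquad \langle X_iX_j\rangle=e^{ig\cdot(i-j)}\langle Y_iY_j\rangle.\tag{5}$$
For neighbors $i,j$ we set
$$m=\langle Z_i\rangle,\qquad F=\langle Y_iY_j+Z_iZ_j\rangle=2(f_z+f_y),\qquad\kappa=F/m .$$
We assume $m>0$. This is known from refs. [8], and from ref. [9] for $S=\frac12$, $d=2$. For large $S$ it is rederived in sect. 3. With
$$\alpha=\sqrt{1+\gamma_q},\qquad\beta=\sqrt{1-\gamma_q},\qquad\epsilon_q=\alpha\beta,$$
the right side of (1) is $\omega_G=z\kappa\epsilon_q$.

Let $\Omega$ be the ground state vector in its infinite volume representation, with $H\Omega=0$. We define $\omega(q)$ as the smallest $E$ such that $(q,E)$ belongs to the joint spectrum of momentum and energy. It is even in $q$, and it is lower semicontinuous because the spectrum is closed.

For local operators $a,b$ we write $La=[H,a]$ and
$$(a,b)_q=\sum_je^{iq\cdot j}\langle[a^\dagger,\tau_jb]\rangle.\tag{6}$$
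The sum is finite. The form is hermitian and satisfies $(La,b)_q=(a,Lb)_q$. Inside it $\tau_ja$ may be replaced by $e^{-iq\cdot j}a$, and we use $\simeq$ for equality up to such replacements.

If $\mu_a$ is the joint spectral measure of $a\Omega$, comparison of Fourier coefficients gives
$$(a,L^na)_q\,dq=\int E^n\mu_a(dq,dE)-\int(-E)^n\mu_{a^\dagger}(-dq,dE).\tag{7}$$
The second term contributes positively for $n=1$ and negatively for $n=0$. Integrating over a shrinking neighborhood of $q$ we obtain
$$(a,La)_q\ge0,\qquad (a,La)_q\ge\omega(q)\,(a,a)_q.\tag{8}$$
This is the variational principle of the equations of motion method [10].

As in Mori's projection technique [11], we split the equations of motion into a linear part and a remainder. Define
$$\zeta_i=\kappa-Z_i,\qquad u_{ij}=Y_i\zeta_j-\zeta_iY_j,\qquad v_{ij}=X_i\zeta_j+\zeta_iX_j .$$
Summing over the neighbors $j$ of the origin, the commutation rules give
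$$LX_0=-i\kappa\sum_j(Y_0-Y_j)+i\sum_ju_{0j},\qquad LY_0=i\kappa\sum_j(X_0+X_j)-i\sum_jv_{0j}.\tag{9}$$
By the choice of $\kappa$ and by (5),
$$\langle[X_i,u_{ij}]\rangle=i(\kappa m-F)=0,\qquad\langle[Y_i,v_{ij}]\rangle=-i(\kappa m-F)=0 .$$
The averages of $[Y_i,u_{ij}]$ and $[X_i,v_{ij}]$ also vanish by (5). Thus $u$ and $v$ are orthogonal to $X$ and $Y$ in the form (6).

Let $q\ne0,g$ and $A=\alpha X_0-i\beta Y_0$. From (9) one finds
$$LA\simeq\omega_GA+\epsilon_q\,r,\qquad(A,A)_q=2m\epsilon_q,\qquad(A,r)_q=0,\tag{10}$$
where
$$r=\frac i\beta\sum_ju_{0j}-\frac1\alpha\sum_jv_{0j}\simeq\sum_{\mu=1}^d\Big[i\,\frac{1-e^{iq_\mu}}{\beta}\,u_{0e_\mu}-\frac{1+e^{iq_\mu}}{\alpha}\,v_{0e_\mu}\Big].\tag{11}$$
The coefficients in the last expression have modulus at most $\sqrt z$, even near $0$ and $g$.

We now insert $a=A+\epsilon_qb$ in (8), with $b$ any local operator. Eq. (10) gives $(a,(L-\omega_G)a)_q=\epsilon_q^2Q(b)$ and $(a,a)_q=\epsilon_qM(b)$, where
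$$Q(b)=2\,{\rm Re}\,(r,b)_q+(b,(L-\omega_G)b)_q,\qquad M(b)=2m+2\,{\rm Re}\,(A,b)_q+\epsilon_q(b,b)_q .$$
Hence, whenever $M(b)>0$,
$$\omega(q)\le\Big[z\kappa+\frac{Q(b)}{M(b)}\Big]\epsilon_q.\tag{12}$$
This inequality holds for every $S$ and involves only local averages. The choice $b=0$ gives (1).

## 3. THE GROUND STATE AT LARGE SPIN

Since $\omega_G$ has been separated exactly in (12), the ratio $Q/M$ is needed only at leading order. We obtain the required information from reflection positivity.

Gaussian domination [8] states the following. For $W=Y$ or $W=Z$ and any real function $\phi$, the ground state energy of
$$H-h\sum_j Z_j+\sum_{\langle ij\rangle}\Big[\tfrac12(\phi_i-\phi_j)^2-(\phi_i-\phi_j)(W_i-W_j)\Big]$$
is smallest at $\phi=0$. The field is allowed because it is a real on-site term (see also ref. [6]). Second order perturbation theory then bounds the static response of $W$ by $1/[z(1-\gamma_k)]$ for $k\neq0$.

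By the Schwarz inequality, a structure factor is at most half the geometric mean of the static response and the double commutator. In the limit state the double commutators are $zF(1+\gamma_k)$ for $Y$ and $2z\langle Y_iY_j\rangle(1+\gamma_k)$ for $Z$. Thus, for $k\neq0$,
$$S^Y(k)\le\frac{\sqrt F}{2w_k},\qquad S^Z(k)\le\frac{\sqrt{2\langle Y_iY_j\rangle}}{2w_k},\qquad w_k=\sqrt{\frac{1-\gamma_k}{1+\gamma_k}}.\tag{13}$$
Eq. (5) gives $S^X(k)=S^Y(k+g)$.

The connected correlations have no delta function at $k=0$. To see this, let $\varphi$ be a translation invariant state of minimal energy density. Using it as a trial state in the field $h$, and letting $h\downarrow0$, gives $\varphi(Z)\le m$. Since (4) is invariant under rotations about $X$, it follows that $\varphi(Y)^2+\varphi(Z)^2\le m^2$. The ergodic components of $\langle\cdot\rangle$ minimize the energy density and have mean magnetization $m$. Almost all of them therefore satisfy $\varphi(Z)=m$ and $\varphi(Y)=0$, which proves the claim.

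We introduce the constants, finite for $d\ge2$,
$$I=\int\frac{dk}{\epsilon_k}=\int\frac{dk}{w_k},\qquad \bar n=\frac{I-1}2,\qquad\Delta=\frac12\int\frac{\gamma_k^2}{\epsilon_k}\,dk .$$
Since $F\le S(S+1)$, integration of (13) gives
$$\langle X^2\rangle=\langle Y^2\rangle\le \tfrac12 I(S+\tfrac12),\qquad \langle Z^2\rangle-m^2=O(\sqrt S).$$
The identity $X^2+Y^2+Z^2=S(S+1)$ then yields $m^2\ge S^2-2\bar nS-O(\sqrt S)$. For the spin deviation $n_j=S-Z_j$ this means
$$\limsup_{S\to\infty}\langle n_j\rangle\le \bar n,\qquad\langle n_j^2\rangle=O(\sqrt S).\tag{14}$$

Identify each spin space with the oscillator levels $n\le2S$ by the Holstein-Primakoff map. The matrix elements of $X/\sqrt S$ and $Y/\sqrt S$ converge to those of canonical variables $x,y$, and $n=(x^2+y^2-1)/2$. By (14) the local density matrices converge in trace norm along subsequences.

We show that every limit is the vacuum $\langle\cdot\rangle_0$ of linear spin wave theory. This is the Gaussian state defined by
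$$x_j=\int dk\sqrt{\frac{w_k}2}\,(c_ke^{ik\cdot j}+{\rm h.c.}),\qquad y_j=\int\frac{dk}{\sqrt{2w_k}}\,(-ic_ke^{ik\cdot j}+{\rm h.c.}),\tag{15}$$
with no $c$ quanta present.

Let $\psi$ be a finite real combination of the $x_j$ and $y_j$. Eqs. (5), (13) and Fatou's lemma imply $\langle\psi^2\rangle\le\langle\psi^2\rangle_0$ in the limit state. Approximating the annihilation part of $\psi$ by trigonometric polynomials in $k$, we find real finite combinations $\psi_l$ such that $B_l=\psi+i\psi_l$ satisfies $\langle B_l^\dagger B_l\rangle_0\to0$. Now
$$B_l^\dagger B_l=\psi^2+\psi_l^2+i[\psi,\psi_l],$$
and the commutator is a number. Hence $\langle B_l^\dagger B_l\rangle\to0$ in the limit state as well. Using $2\psi=B_l+B_l^\dagger$ we obtain, in both states,
$$2\langle e^{it\psi}\psi\rangle=-it\lim_l\,[B_l^\dagger,\psi]\;\langle e^{it\psi}\rangle .$$
The two characteristic functions solve the same first order equation, so the states coincide.

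Since $\langle n_j\rangle_0=\bar n$, eq. (14) and Fatou's lemma give $\langle n_j\rangle\to\bar n$. Let $N$ be the total occupation of a fixed finite set and $\rho_S$ its density matrix. The positive operators $(1+N)^{1/2}\rho_S(1+N)^{1/2}$ converge weakly and their traces converge to the trace of the limit, so they converge in trace norm. Consequently
$$\langle O_S\rangle\to\langle O\rangle_0\tag{16}$$
for operators on that set, provided the matrix elements of $O_S$ tend to those of $O$ and $(1+N)^{-1/2}O_S(1+N)^{-1/2}$ is bounded uniformly in $S$.

In particular $\langle Y_iY_j\rangle/S\to\Delta$ for neighbors. Together with (14) this gives $F=S^2+(\Delta-2\bar n)S+o(S)$, and therefore
$$\kappa=S+\Delta-\bar n+o(1).\tag{17}$$
This is Oguchi's first order correction [1].

## 4. THE SECOND ORDER BOUND

By (17), $\zeta_j$ tends to $n_j-\bar n+\Delta$. For neighbors, $\langle y_iy_j\rangle_0=-\langle x_ix_j\rangle_0=\Delta$. The terms proportional to $\Delta$ in $u$ and $v$ therefore cancel the Wick contractions, and in the sense of matrix elements
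$$\frac{u_{ij}}{\sqrt S}\to\;:\!y_in_j-n_iy_j\!:\,,\qquad\frac{v_{ij}}{\sqrt S}\to\;:\!x_in_j+n_ix_j\!:\,.\tag{18}$$
The colons denote the cubic part in normal order with respect to the $c_k$. We call $r_0$ the resulting limit of $r/\sqrt S$.

Up to a constant, a bond term of $H/S$ equals $(X_iX_j-Y_iY_j)/S+n_i+n_j-n_in_j/S$. Hence $L/S$ tends to
$$L_0=\Big[\sum_{\langle ij\rangle}(x_ix_j-y_iy_j+n_i+n_j),\ \cdot\ \Big],\qquad L_0c_k^\dagger=z\epsilon_kc_k^\dagger .$$

Take first a local operator $b$, independent of $S$, with finitely many nonzero matrix elements in the occupation basis of its support. Insert $b/\sqrt S$ in (12). Consider the commutator of $b$ with $u/\sqrt S$, with $v/\sqrt S$, or with a bond term of $H/S$. The factors inside the support of $b$ are cut off by $b$. At most one factor lies outside, and it grows at most like $1+n_j$. A second commutator with a translate of $b^\dagger$ preserves this property, because $b$ changes the occupation by a bounded amount.

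Thus (16) applies to every term. We find $M/2S\to1$ and
$$Q(b/\sqrt S)\to Q_0(b)=2\,{\rm Re}\,(r_0,b)_q+(b,(L_0-z\epsilon_q)b)_q,\tag{19}$$
where the form is now evaluated in $\langle\cdot\rangle_0$. Inequality (12) becomes
$$\limsup_{S\to\infty}S^2\Big[\frac{\omega(q)}{\omega_G(q)}-1\Big]\le\frac{Q_0(b)}{2z}.\tag{20}$$

Eq. (20) extends to every polynomial $b$ in the $x_j,y_j$. Indeed, let $P_K$ project on occupations at most $K$ in the support of $b$. All moments of the occupations are finite in the Gaussian state, so $Q_0(P_KbP_K)\to Q_0(b)$.

It remains to minimize $Q_0$. The operator $r_0$ creates exactly three magnons from the vacuum, and so does $r_0^\dagger$. Let $k_1+k_2+k_3=q$, $w_l=w_{k_l}$ and $E_3=\epsilon_{k_1}+\epsilon_{k_2}+\epsilon_{k_3}$. By (15), the pair creation amplitude of $n_0$ is $(w_2w_3-1)/(4\sqrt{w_2w_3})$. Inserting this in (11) and (18), the symmetrized amplitudes for creating and annihilating three magnons are $-zT_\pm/(12\sqrt2)$, where
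$$T_\pm=\frac1{\sqrt{w_1w_2w_3}}\sum_{\rm cyclic}(w_2w_3-1)\Big[w_1\frac{\gamma_{q-k_1}+\gamma_{k_1}}{\sqrt{1+\gamma_q}}\pm\frac{\gamma_{q-k_1}-\gamma_{k_1}}{\sqrt{1-\gamma_q}}\Big].\tag{21}$$
Eq. (7) then gives, for any polynomial $p$,
$$(r_0,p(L_0/z)r_0)_q=\frac{z^2}{48}\int dk_1dk_2\,\big[T_+^2\,p(E_3)-T_-^2\,p(-E_3)\big]\equiv\int p(E)\,d\nu(E).\tag{22}$$
This identity holds at every $q\ne0,g$. The integrals are sums of triple convolutions of functions bounded by a multiple of $1/\epsilon_k\in L^{3/2}$, so they are finite and continuous in $q$.

The classical dispersion is subadditive. This follows from Minkowski's inequality, since $2\epsilon_k^2$ is the average of $|1-e^{ik\cdot(\delta+\delta')}|^2$ over pairs of neighbor vectors $\delta,\delta'$. Hence $\epsilon_q\le E_3\le3$, and $d\nu/(E-\epsilon_q)$ is a positive measure on $[-3,3]$.

We choose $b=z^{-1}p(L_0/z)r_0$ with $p$ real, which is a local polynomial. Then
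$$Q_0(b)=\frac1z\int\big[2p+(E-\epsilon_q)p^2\big]\,d\nu.\tag{23}$$
Let $p$ approximate $-(E-\epsilon_q)/[(E-\epsilon_q)^2+\eta]$ uniformly on $[-3,3]$, and then let $\eta\downarrow0$. By monotone convergence (23) tends to $-z^{-1}\int d\nu/(E-\epsilon_q)$. Eq. (20) now gives the main result: **for every $d\ge2$ and every $q\ne0,g$,**
$$\boxed{\begin{aligned}&\limsup_{S\to\infty}S^2\Big[\frac{\omega(q)}{\omega_G(q)}-1\Big]\le-\Lambda(q),\\ &\Lambda(q)=\frac1{96}\int dk_1dk_2\Big[\frac{T_+^2}{E_3-\epsilon_q}+\frac{T_-^2}{E_3+\epsilon_q}\Big].\end{aligned}}\tag{24}$$

We add three comments.

i) *No polynomial $b$ does better in (20).* Normal ordered polynomials of different degree are orthogonal in the form (6). Each contributes a nonnegative amount to $(b,(L_0-z\epsilon_q)b)_q$, by (8) for the free magnons. Only the cubic part couples to $r_0$, and completing the square gives $Q_0(b)\ge-2z\Lambda(q)$.

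ii) *The correction is the one of second order spin wave theory.* Eq. (10) implies, for complex $E$,
$$(A,(E-L)^{-1}A)_q=\frac{2m\epsilon_q}{E-\omega_G}+\epsilon_q^2\,\frac{(r,(E-L)^{-1}r)_q}{(E-\omega_G)^2}.$$
In formal perturbation theory the double pole shifts the magnon energy by $\epsilon_q(r,(\omega_G-L)^{-1}r)_q/2m$. At leading order this equals $-\omega_G\Lambda/S^2$. The spin wave coefficients quoted in ref. [5] for the square lattice correspond to $\Lambda\approx0.07$ at the zone center. This comparison is not used in the proof.

iii) *The improvement is uniform in $q$.* An operator on a single site already gives a closed formula. Put $a=(x+iy)/\sqrt2$ and $b_+=a^\dagger(n-2\bar n)$, and define hermitian $b_x,b_y$ by $\sqrt2\,b_+=b_x-ib_y$. Then
$$L_0b_+=zb_++\sum_j\big[2(n_0-\bar n)a_j-a_0^{\dagger2}a_j^\dagger\big].$$
For neighbors $\langle a_ia_j\rangle_0=-\Delta$ and $\langle a_i^\dagger a_j\rangle_0=0$. With $C=2\bar n(\bar n+1)$, Wick's theorem gives
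$$(b_x,L_0b_x)_q=z(C+2\Delta I-6\Delta^2\gamma_q),\qquad(b_y,L_0b_y)_q=z(C+2\Delta I+6\Delta^2\gamma_q),$$
$$(b_x,L_0b_y)_q=0,\qquad(b_x,b_y)_q=iC,\qquad(r_0,b_x)_q=-2z\Delta^2\beta,\qquad(r_0,b_y)_q=-2iz\Delta^2\alpha .$$
For $b=t(\beta b_x-i\alpha b_y)$ with $t$ real, it follows that
$$Q_0(b)=-8z\Delta^2t+2zt^2\big[2\Delta I+(C+6\Delta^2)\gamma_q^2\big].$$
Minimizing over $t$ we obtain
$$\Lambda(q)\ge\Lambda_1(q)=\frac{4\Delta^4}{2\Delta I+(C+6\Delta^2)\gamma_q^2}.\tag{25}$$

Both this $b$ and the operator (11) are combinations of finitely many fixed operators with bounded coefficients. The limits $S\to\infty$ and $K\to\infty$ are therefore uniform in $q$. Hence (2) holds with $\Lambda_1$ in place of $\Lambda$ and with a remainder uniform over the whole zone, including the neighborhoods of $0$ and $g$.

For the square lattice, the standard values $I=1.393$ and $\Delta=0.276$ give $\Lambda_1>0.013$ everywhere and $\Lambda_1\approx0.030$ on the magnetic zone boundary. In every $d\geq 2$, the $q$-independent factor in (1) can thus be strictly lowered for all sufficiently large $S$.

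## 5. RESULTS FOR ARBITRARY SPIN

At small $q$ the multi-magnon contribution can be removed without expanding in $1/S$.

By (8), the numbers $(a,L^{n+1}a)_q$ are the moments of a positive measure $\sigma_{a,q}$ on the real line. The standard estimate $\|L^na\|\le K^{n+1}n!$, with $K$ a constant, shows that they determine it. They also make it weakly continuous in $q$ and in the coefficients of $a$.

By (7), $\sigma_{X,q}$ is the energy weighted transverse dynamic structure factor, extended evenly to negative energies. For almost every $q$ it has no weight in $|E|<\omega(q)$. Its total mass is $zF(1-\gamma_q)\le F|q|^2$.

The spin current $j_\mu=Z_0Y_{e_\mu}-Y_0Z_{e_\mu}$ satisfies
$$LX_0\simeq i\sum_\mu(1-e^{iq_\mu})j_\mu.\tag{26}$$
We use the response function definitions of refs. [5,12], in the form
$$\chi(q)=\int\frac{d\sigma_{X,q}}{E^2},\qquad\chi_\perp=\mathop{\rm ess\,liminf}_{q\to0}\chi(q),\qquad\rho_s=F-\int\frac{d\sigma_{j_1,0}}{E^2}.\tag{27}$$

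Let $k\to0$ with a limiting direction. By (26) and cubic symmetry, $E^2\sigma_{X,k}/|k|^2$ tends to $\sigma_{j_1,0}$. The measures $\sigma_{X,k}/|k|^2$ have bounded second moments, and their mass tends to $F$. They therefore converge to a measure $\bar\sigma$ with $\bar\sigma(\{0\})=\rho_s$.

For $\eta>0$ and almost every $k$, restricting the sum rules to $|E|\le\eta$ gives
$$\omega(k)^2\Big[\chi(k)-\frac{F|k|^2}{\eta^2}\Big]\le\sigma_{X,k}([-\eta,\eta]).$$
We let $k\to0$ outside a null set, and then $\eta\to0$. The result is
$$\limsup_{k\to0}\frac{\omega(k)}{|k|}\le c\equiv\sqrt{\rho_s/\chi_\perp}.\tag{28}$$
The same holds for $\omega(k+g)$, since rotation about the $z$ axis gives $\sigma_{Y,k+g}=\sigma_{X,k}$.

To reach finite wave vectors we use the additivity of the spectrum, familiar from field theory (see ref. [13] for lattice systems). Let $(k,E)$ belong to the spectrum. Smearing a local operator in space and time, we obtain a quasilocal $a$ with $a\Omega\ne0$ whose momentum and energy transfer is arbitrarily close to $(k,E)$. The vectors $\tau_{j_1}a\cdots\tau_{j_n}a\,\Omega$ then have spectral support close to $(nk,nE)$.

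These vectors cannot all vanish. Distant translates commute asymptotically, so their squared norm, averaged over positions in a large box $V$, equals
$$\Big\langle\Big(\frac1{|V|}\sum_{j\in V}\tau_j(a^\dagger a)\Big)^n\Big\rangle+o(1)\ge\langle a^\dagger a\rangle^n+o(1).$$
It follows that $\omega(nk)\le n\,\omega(k)$.

Given $q$, choose $k_l\to0$ outside the null set and odd integers $n_l$ with $n_lk_l\to q$. Eq. (28) and lower semicontinuity give $\omega(q)\le c|q|$. Since $n_l$ is odd, $n_l(k_l+g)\to q+g$, and so $\omega(q+g)\le c|q|$ as well. This proves (3).

The velocity $c$ is that of spin hydrodynamics [14]. It never exceeds the slope $\sqrt{2z}\,F/m$ of (1), because $\rho_s\le F$ and $\chi_\perp\ge m^2/(2zF)$ [5].

For the $S=\frac12$ square lattice, published Monte Carlo data [15] give $m=0.3074$, $\rho_s=0.1808$ and $\chi_\perp=0.0657$. With the usual identification of these constants with (27), one has $c=1.66$. With $F=0.25$ [5], the slope of (1) is $2.30$. The cone (3) is then the better bound within a distance of about $1.8$ from $0$ and $g$, which is about half of the zone.

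## CONCLUSIONS

We have obtained the following improvements of the Goldstone-type bound.

1) At every wave vector the bound (1) can be lowered by the relative amount $\Lambda(q)/S^2+o(S^{-2})$. The new bound agrees with spin wave theory through second order. A part of the gain, eq. (25), is given in closed form and is uniform over the Brillouin zone.

2) For every spin, the lower edge of the spectrum lies below the cone with slope $\sqrt{\rho_s/\chi_\perp}$. This removes the multi-magnon overestimate of the velocity and remains valid at finite $q$.

Both results are upper bounds, and we have not proven a matching lower bound on $\omega(q)$. The remainder in (2) has no explicit rate. For $S=\frac12$ near the zone boundary, a quantitative gain would require evaluating the local averages in (12).
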